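\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\title[Volume of confined minimal submanifolds]{Volume bounds for confined minimal submanifolds from one vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi proved that a minimal submanifold in a thin slab satisfies volume doubling, and that one with sublinear height has Euclidean volume growth. We derive both theorems, together with polynomial growth in narrow cones, by applying the first variation formula once, to an explicit vector field. The argument is the same in every dimension and codimension. It uses no monotonicity formula, reverse Poincar\'e inequality or iteration over scales. It also gives doubling in slabs of relative height of order $1/n$, which is the best possible order in the dimension $n$.
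\end{abstract}

\maketitle

\section{Introduction}

The monotonicity formula bounds the volume of a minimal submanifold on a small scale by its volume on a large one. In Allard's regularity theory \cite{Al}, the bound on the large scale is a hypothesis. Collin, Kusner, Meeks and Rosenberg \cite{CKMR} found that the position of a surface can supply such a bound: a properly immersed minimal surface in $\RR^3$ with compact boundary that lies between two catenoids has quadratic area growth.

Colding and Minicozzi \cite{CM1} recently established this principle in all dimensions and codimensions. They first proved a doubling theorem on one scale, and then used it in a second argument to obtain Euclidean volume growth. We will show that both results are cases of one estimate, Theorem \ref{t:main}, whose proof needs only linear algebra and the definition of stationarity.

Throughout, $n,k\geq 1$, and we write $x\in\RR^{n+k}$ as $x=y+z$ with $y\in\RR^n\times\{0\}$ and $z\in\{0\}\times\RR^k$. We set $s=|y|$ and call $|z|$ the height. Balls are open and centered at the origin. Varifolds have locally finite mass but need not be integral or rectifiable. In particular, the results apply to the proper stationary integral varifolds of \cite{CM1}.

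\subsection{Doubling}

We begin with the doubling theorem.

\begin{Thm}\label{t:doubling}
If $\Sigma^n$ is a stationary varifold in $B_{4r}\subset\RR^{n+k}$ and $\Sigma\subset\{|z|\leq \frac{r}{50\,n}\}$, then
\begin{equation}
\Vol(B_{2r}\cap\Sigma)\leq 3\cdot 5^n\,\Vol(B_r\cap\Sigma)\,.
\end{equation}
\end{Thm}

In \cite{CM1} the height is bounded on $B_{6r}$ and the doubling constant is $n^4\,2^{4n}$, which is larger than $3\cdot5^n$ for every $n$. The versions for cylinders and annuli are recovered, with their constants, in Section \ref{s:growth}.

\subsection{Euclidean volume growth}

A varifold has Euclidean volume growth if $R^{-n}\Vol(B_R\cap\Sigma)$ stays bounded as $R\to\infty$. The second theorem of \cite{CM1} deduces this from sublinear height. We state it in a form that allows a compact boundary.

\begin{Thm}\label{t:evg}
Let $\Sigma^n$ be a varifold in $\RR^{n+k}$ that is stationary outside $\overline{B_{r_0}}$. If $|z|\leq s^{\alpha}$ on $\Sigma\setminus B_{r_0}$ for some $\alpha\in[0,1)$, then $\Sigma$ has Euclidean volume growth. More precisely, there is $r=r(n,\alpha,r_0)$ so that for all $R>r$
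\begin{equation}
\Vol(B_R\cap\Sigma)\leq 3^{n+1}\,(R/r)^n\,\Vol(B_{2r}\cap\Sigma)\,.
\end{equation}
\end{Thm}

\subsection{Cones}

The same estimate applies to a cone whose aperture varies with the scale.

\begin{Thm}\label{t:cone}
Let $\epsilon:[0,\infty)\to[0,\infty)$ be continuous and nonincreasing, with limit less than $\frac1{10\,n}$ at infinity. Let $\Sigma^n$ be a varifold in $\RR^{n+k}$ that is stationary outside a compact set. If $\Sigma\subset\{|z|\leq\epsilon(s)\,s+K\}$ for some $K\geq0$, then there is a constant $C$ so that for all $R\geq1$
\begin{equation}
\Vol(B_R\cap\Sigma)\leq C\,R^n\exp\left(20\,n^3\int_1^R\frac{\epsilon(t)^2}{t}\,dt\right).
\end{equation}
\end{Thm}

When $\epsilon$ is constant, the growth exponent is at most $n+20\,n^3\epsilon^2$. This is the rate $n+O(\epsilon^2)$ stated in \cite{CM1} and proved in \cite{CM3}. The growth is Euclidean as soon as $\int^{\infty}\epsilon^2\,dt/t$ converges. This allows, for instance, height $s/\log s$, which is not sublinear in the sense of Theorem \ref{t:evg}.

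\subsection{The vector field}

The proof of doubling in \cite{CM1} combines two integral estimates, one for the tilt of the tangent planes and one for the tangential gradient of $s$. Surfaces are treated separately. Euclidean growth then requires doubling on annuli, a weighted integral estimate, monotonicity, and a reverse Poincar\'e inequality summed over dyadic scales. These bound the volume at radius $R$ with an error at radius $2R$, which doubling absorbs. The accounts of doubling in \cite{CM2,JX} follow \cite{CM1}, and the bound for narrow cones in \cite{CM3} takes the doubling theorem as an input.

We work instead with the function
\[
\rho=\sqrt{|y|^2-4n\,|z|^2}\,.
\]
On the plane $z=0$, the field $\rho^{1-n}\nabla\rho$ is divergence free. In a cone of small aperture $\epsilon$, lowering the exponent by $O(\epsilon^2)$ makes its divergence along \emph{every} $n$-plane at most a negative multiple of the tilt. Cutting off with a decreasing function of $\rho$ adds a negative multiple of $|\nabla^T\rho|^2$. The tilt and $|\nabla^T\rho|^2$ cannot both be small, so together the two terms control the volume. Since $\rho$ is homogeneous, one field serves on all scales at once.

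Several ingredients come from earlier work. The closest is \cite{CM1}, from which we take the tilt inequality \eqref{e:tilt} and the idea of correcting a function of $s$ by a multiple of $|z|^2$ and cutting off along the level sets of the result. The correction there is tied to one scale. For surfaces in $\RR^3$ that idea goes back to \cite{CKMR}. Indefinite quadratic forms like $\rho^2$ are classical barriers \cite{H,D}; they and the formula \eqref{e:divw} are also used in \cite{CM3}. White \cite{W} propagates area bounds with fields whose divergence is controlled on every plane, and his constancy theorem for area blow-up sets yields, by compactness, a doubling bound with no explicit constant. What we add is the pointwise inequality \eqref{e:key}, whose error is quadratic in the aperture, and a weight that absorbs this error before any integration.

\subsection{Sharpness}

The slab height produced by the proof in \cite{CM1} is exponentially small in $n$. The order $1/n$ in Theorem \ref{t:doubling} is optimal. Indeed, for $n\geq2$ the catenoid in $\RR^{n+1}$ with neck radius $r$ is given by $s\geq r$ and
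\[
|z|=r\int_1^{s/r}\frac{dt}{\sqrt{t^{2n-2}-1}}\leq s\int_1^{\infty}\frac{dt}{t\,\sqrt{t^{2n-2}-1}}=\frac{\pi\,s}{2(n-1)}\,.
\]
Its height in $B_{4r}$ is at most $2\pi r/(n-1)$, yet it misses $B_r$ and has positive volume in $B_{2r}$. The power $\epsilon^2$ in Theorem \ref{t:cone} is optimal by the examples in \cite{CM3}.

\subsection{Organization}

Section \ref{s:main} proves the volume estimate. Section \ref{s:growth} obtains the three theorems above by substituting particular apertures into it. We do not revisit the applications of these bounds in \cite{CM1}, or the separate estimate there for half-spaces.

\section{The volume estimate}\label{s:main}

An $n$-varifold $\Sigma$ in an open set $U\subset\RR^{n+k}$ is a Radon measure on the pairs $(x,T)$, where $x\in U$ and $T$ is an $n$-dimensional linear subspace; see \cite{Al,Si}. We write $\int_\Sigma$ for the integral against this measure and $\Vol(A\cap\Sigma)$ for the mass over $A$. An inclusion $\Sigma\subset A$ refers to the support in $U$. If $e_1,\dots,e_n$ is an orthonormal basis of $T$, then $\dv_TX=\sum_i\langle\nabla_{e_i}X,e_i\rangle$. The varifold is stationary if
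\begin{equation}\label{e:stat}
\int_\Sigma\dv_TX=0
\end{equation}
for every $C^1$ vector field $X$ with compact support in $U$.

The next theorem bounds the volume out to any radius by the volume in one inner annulus.

\begin{Thm}\label{t:main}
Let $0<r<R$, and let $\epsilon:[\frac r4,\infty)\to[0,\frac1{10\,n}]$ be continuous and nonincreasing. If $\Sigma^n$ is a stationary varifold in $U=\{\frac r2<s<\frac{3R}2\}$ and $\Sigma\subset\{|z|\leq\epsilon(s)\,s\}$, then
\begin{multline}\label{e:main}
\Vol(\{r\leq s<R\}\cap\Sigma)\\
\leq3\left(\frac{2R}{r}\right)^n\exp\left(20\,n^3\int_{r/4}^R\frac{\epsilon(t)^2}{t}\,dt\right)\Vol(\{\tfrac r2<s<r\}\cap\Sigma)\,.
\end{multline}
\end{Thm}

\subsection{Linear algebra}

On the set where $s^2>4n\,|z|^2$, define
\[
\rho=\sqrt{s^2-4n\,|z|^2}\qquad\text{and}\qquad w=\rho\,\nabla\rho=y-4n\,z\,.
\]
If $s>0$ and $|z|\leq\frac{s}{10\,n}$, then $|w|^2\leq\frac{29}{25}\,s^2$ and $\rho^2\geq(1-\frac1{25n})\,s^2$. Bernoulli's inequality gives $\rho^{2n}\geq\frac{24}{25}\,s^{2n}$, so at such points
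\begin{equation}\label{e:compare}
\tfrac9{10}\,s\leq\rho\leq s\qquad\text{and}\qquad\rho^{-n}\,|w|\leq\tfrac{10}9\,s^{1-n}\,.
\end{equation}

Given an $n$-plane $T$ with orthonormal basis $e_1,\dots,e_n$, let $v^T$ and $v^\perp$ be the components of a vector $v$ tangent and normal to $T$. The tilt of $T$ is
\[
E=\sum_{i=1}^n|\Pi(e_i)|^2\,,
\]
where $\Pi$ is the projection $x\mapsto z$.

\begin{Lem}\label{l:linear}
At each point where $s^2>4n\,|z|^2$, and for each $n$-plane $T$,
\begin{align}
\dv_Tw&=n-(4n+1)\,E\,,\label{e:divw}\\
|\nabla^T\rho|^2+2E&\geq1-16\,n^2\,|z|^2/s^2\,.\label{e:key}
\end{align}
\end{Lem}

\begin{proof}
We have $\dv_Tx=n$, $\dv_Tz=E$ and $w=x-(4n+1)\,z$, which gives \eqref{e:divw}.

Complete $f_1=y/s$ to an orthonormal basis $f_1,\dots,f_n$ of $\RR^n\times\{0\}$. Then
\begin{equation}\label{e:tilt}
\frac{|y^\perp|^2}{s^2}\leq\sum_{j=1}^n|f_j^\perp|^2=n-\sum_{i,j=1}^n\langle e_i,f_j\rangle^2=E\,.
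\end{equation}
Hence $|w^\perp|^2\leq2s^2E+32\,n^2|z|^2$. Subtracting this from $|w|^2=s^2+16\,n^2|z|^2$ gives
\[
|w^T|^2\geq s^2\,(1-2E)-16\,n^2|z|^2\,.
\]
Since $|w^T|=\rho\,|\nabla^T\rho|\leq s\,|\nabla^T\rho|$, this proves \eqref{e:key}.
\end{proof}

\subsection{All scales at once}

Let $r$, $R$ and $\epsilon$ be as in Theorem \ref{t:main}. For $t\geq r/4$, define the weight
\[
G(t)=t^{-n}\exp\left(-20\,n^3\int_{r/4}^t\frac{\epsilon(\tau)^2}{\tau}\,d\tau\right).
\]
Fix any smooth nonincreasing function $\zeta$ with $\zeta(t)=2R-t$ for $t\leq R$ and $\zeta(t)=0$ for $t\geq5R/4$. The vector field is
\[
Y=\zeta(\rho)\,G(\rho)\,w\,.
\]
It is $C^1$ on the open set where $\rho>r/4$.

\begin{Lem}\label{l:field}
At each point with $s>r/2$ and $|z|\leq\epsilon(s)\,s$, and for each $n$-plane $T$, we have $\dv_TY\leq0$. If in addition $s\leq R$, then
\begin{equation}\label{e:strict}
\dv_TY\leq-\tfrac56\,R\,G(R)\,.
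\end{equation}
\end{Lem}

\begin{proof}
By \eqref{e:compare}, $r/4<\rho\leq s$, so $|z|/s\leq\epsilon(\rho)$. Put $\theta=n^2\epsilon(\rho)^2\leq\frac1{100}$. Then \eqref{e:key} gives
\begin{equation}\label{e:key2}
|\nabla^T\rho|^2+2E\geq1-16\,\theta\geq\tfrac56\,.
\end{equation}
The weight satisfies $\rho\,G'(\rho)=-m\,G(\rho)$ with $m=n\,(1+20\,\theta)$. Since $\theta\leq\frac1{100}$, we have $m\,(1-16\,\theta)\geq n$ and $2m\leq3n$. Multiplying the first inequality in \eqref{e:key2} by $m$ therefore gives $m\,|\nabla^T\rho|^2\geq n-3nE$. With \eqref{e:divw}, this yields
\[
\dv_T\bigl(G(\rho)\,w\bigr)=G(\rho)\left(n-(4n+1)\,E-m\,|\nabla^T\rho|^2\right)\leq-2\,G(\rho)\,E\,.
\]
As $\zeta\geq0$ and $\zeta'\leq0$, the product rule now gives
\[
\dv_TY\leq-G(\rho)\left(2\,\zeta(\rho)\,E+\rho\,|\zeta'(\rho)|\,|\nabla^T\rho|^2\right)\leq0\,.
\]
If $s\leq R$, then $\rho\leq R$, so $\zeta(\rho)\geq\rho$ and $|\zeta'(\rho)|=1$. In this case \eqref{e:key2} gives $\dv_TY\leq-\frac56\,\rho\,G(\rho)$, and \eqref{e:strict} follows because $t\,G(t)$ is nonincreasing.
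\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose a smooth function $\chi$ that vanishes on a neighborhood of $(-\infty,\frac r2]$, equals one on $[r,\infty)$, and has $0\leq\chi'\leq\frac9{4r}$.

The field $\chi(s)\,Y$ may be used in \eqref{e:stat}. Indeed, by \eqref{e:compare} it is $C^1$ near the support of $\Sigma$, and it vanishes near each point of the support with $s>\frac{25}{18}R$. Since $\frac{25}{18}<\frac32$ and the height is bounded on $\Sigma$, the two supports meet in a compact subset of $U$. Multiplying by a cutoff that equals one near this set gives a field in $C^1_c(U)$ with the same divergence on $\Sigma$. Thus
\begin{equation}\label{e:once}
-\int_\Sigma\chi(s)\,\dv_TY=\int_\Sigma\chi'(s)\,\langle\nabla^Ts,Y\rangle\,.
\end{equation}
Lemma \ref{l:field} bounds the left side from below. The integrand on the right vanishes unless $\frac r2<s<r$, and there \eqref{e:compare} gives
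\[
\chi'(s)\,|Y|\leq\frac9{4r}\cdot2R\cdot\frac{10}9\left(\frac r2\right)^{1-n}=\frac52\,R\left(\frac2r\right)^n.
\]
Therefore \eqref{e:once} implies
\[
\frac56\,R\,G(R)\,\Vol(\{r\leq s<R\}\cap\Sigma)\leq\frac52\,R\left(\frac2r\right)^n\Vol(\{\tfrac r2<s<r\}\cap\Sigma)\,,
\]
which is \eqref{e:main}.
\end{proof}

\section{Doubling and Euclidean volume growth}\label{s:growth}

It remains to choose the function $\epsilon$. Slabs and sublinear height are both covered by the next corollary.

\begin{Cor}\label{c:power}
Let $0<r<R$, $\alpha\in[0,1)$ and $0\leq\delta\leq\frac1{40\,n}$. Suppose that the restriction of $\Sigma^n$ to $\{\frac r2<s<\frac{3R}2\}$ is stationary there and satisfies $|z|\leq\delta\,r^{1-\alpha}s^\alpha$. Then
\begin{multline}\label{e:power}
\Vol(\{r\leq s<R\}\cap\Sigma)\\
\leq3\left(\frac{2R}r\right)^n\exp\left(\frac{160\,n^3\,\delta^2}{1-\alpha}\right)\Vol(\{\tfrac r2<s<r\}\cap\Sigma)\,.
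\end{multline}
\end{Cor}

\begin{proof}
Apply Theorem \ref{t:main} with $\epsilon(t)=\delta\,(r/t)^{1-\alpha}$. We have $\epsilon(r/4)\leq4\delta\leq\frac1{10\,n}$ and
\[
\int_{r/4}^\infty\frac{\epsilon(t)^2}{t}\,dt=\frac{\epsilon(r/4)^2}{2\,(1-\alpha)}\leq\frac{8\,\delta^2}{1-\alpha}\,.\qedhere
\]
\end{proof}

Nothing is assumed where $s\leq r/2$, so $\Sigma$ may have boundary there. Write $V(t)=\Vol(\{s<t\}\cap\Sigma)$. Two choices of $\delta$ give the local statements of \cite{CM1}.

First take $\alpha=0$, $R=2r$ and $\delta=\frac1{40}\,n^{-3/2}$. Then \eqref{e:power} is a doubling bound for annuli, with constant $3\,e^{1/10}\,4^n$. Adding $V(r)$ to both sides gives
\begin{equation}
V(2r)\leq4^{n+1}\,V(r)\,.
\end{equation}
The corresponding constants in \cite{CM1} are $n^2\,4^n$ for $n\geq3$ and $75$ for $n=2$.

Next take any $\alpha\in[0,1)$ and $\delta\leq\frac{\sqrt{1-\alpha}}{40\,n}$. The exponential in \eqref{e:power} is then at most $e^{n/10}$, so
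\begin{equation}\label{e:local}
V(R)\leq\left(1+3\,\bigl(2\,e^{1/10}R/r\bigr)^n\right)V(r)\leq3^{n+1}\,(R/r)^n\,V(r)\,.
\end{equation}
For $r=1$, this is the local growth estimate $V(R)\leq C(n)\,R^n\,V(1)$ of \cite{CM1}.

\begin{proof}[Proof of Theorem \ref{t:doubling}]
The part of the slab with $s\leq3r$ is a compact subset of $B_{4r}$. Hence $\Sigma$, extended by zero, is a stationary varifold in the whole cylinder $\{s<3r\}$. Set $r'=\frac{99}{100}\,r$. Then $|z|\leq\frac{r'}{40\,n}$ on $\Sigma$, and $\{s<r'\}\cap\Sigma\subset B_r$. Use the first inequality in \eqref{e:local} with $\alpha=0$ and radii $r'$ and $2r$. Since $\frac{400}{99}\,e^{1/10}<\frac92$, we get
\[
\Vol(B_{2r}\cap\Sigma)\leq V(2r)\leq\left(1+3\,(9/2)^n\right)V(r')\leq3\cdot5^n\,\Vol(B_r\cap\Sigma)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:evg}]
Choose $r\geq2r_0$ so large that $\delta=r^{\alpha-1}$ is at most $\frac{\sqrt{1-\alpha}}{40\,n}$. Where $s>r/2$, the varifold is stationary and $|z|\leq s^\alpha=\delta\,r^{1-\alpha}s^\alpha$. Thus \eqref{e:local} holds for every $R>r$. A point of $\Sigma$ with $s<r$ either lies in $B_{r_0}$ or has $|z|\leq r^\alpha\leq r$, so $V(r)\leq\Vol(B_{2r}\cap\Sigma)<\infty$. The theorem follows since $B_R\subset\{s<R\}$.
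\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cone}]
The function $\bar\epsilon(t)=\epsilon(t)+K/t$ is nonincreasing. Choose $r\geq4$ so large that $\bar\epsilon(r/4)\leq\frac1{10\,n}$ and $\Sigma$ is stationary where $s>r/2$. For $R>r$, Theorem \ref{t:main} applies with $\bar\epsilon$, and
\[
\int_{r/4}^R\frac{\bar\epsilon(t)^2}{t}\,dt\leq\int_1^R\frac{\epsilon(t)^2}{t}\,dt+2K\epsilon(0)+\frac{K^2}2\,.
\]
The set $\{s<r\}\cap\Sigma$ is bounded, so $V(r)$ is finite. This proves the estimate for $R>r$, and taking $C\geq V(r)$ covers $1\leq R\leq r$.
\end{proof}

\end{document}
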